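# Polychromatic colorings of halfplanes and pseudohemispheres below $3k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every finite family of halfplanes, or of pseudohalfplanes, can be colored with $k$ colors so that every point covered at least $\frac52k+o(k)$ times is covered by all colors. The best previous bound was $3k-2$. For pseudohemisphere hypergraphs we lower the bound from $4k-3$ to $\frac{11}4k+o(k)$. We also disprove the shallow hitting set conjecture of Keszegh and Pálvölgyi and show that the optimal constant in it is $3$.

## 1. Introduction

All hypergraphs are finite. A vertex coloring with $k$ colors is *polychromatic* if every edge contains all colors. Such a coloring exists if and only if there are $k$ disjoint hitting sets.

Following Keszegh and Pálvölgyi [KP], a hypergraph $\mathcal F$ on an ordered set $V$ is *ABA-free* if there are no $A,B\in\mathcal F$ and $x<y<z$ with $x,z\in A\setminus B$ and $y\in B\setminus A$. Let $\overline{\mathcal F}$ be the family of complements of its edges. A hypergraph $\mathcal H$ on $V$ is

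- a *pseudohalfplane hypergraph* if $\mathcal H\subseteq\mathcal F\cup\overline{\mathcal F}$,
- a *dual pseudohalfplane hypergraph* if $\mathcal H\subseteq\{F\triangle X:F\in\mathcal F\}$,
- a *pseudohemisphere hypergraph* if $\mathcal H\subseteq\{F\triangle X:F\in\mathcal F\cup\overline{\mathcal F}\}$,

for some ABA-free $\mathcal F$ and some $X\subseteq V$. The second class includes the hypergraphs whose vertices are halfplanes and whose edges are the sets of halfplanes containing a point. The third class contains the other two.

Let $m_{\rm pl}(k)$ be the least $m$ such that every dual pseudohalfplane hypergraph with all edges of size at least $m$ has a polychromatic $k$-coloring. Define $m_{\rm sph}(k)$ in the same way for pseudohemisphere hypergraphs.

**Previous results.** For pseudohalfplane hypergraphs the corresponding threshold is exactly $2k-1$. This is due to Smorodinsky and Yuditsky [SY] for halfplanes, and to [KP] in general. For the other two classes the best known bounds were
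$$2k-1\le m_{\rm pl}(k)\le 3k-2,\qquad 2k-1\le m_{\rm sph}(k)\le 4k-3 .$$
The bound $3k-2$ was proved for halfplanes in [SY] and for pseudohalfplanes in [KP]. The bound $4k-3$ is from [KP]. These are still the bounds quoted in the survey [DKPPT, §8] and in [Sz], respectively. For ordinary halfplanes and $k=2$, Fulek [F] showed that the dual threshold is $3$.

**New results.** We improve both leading constants. The first bound below is new even for ordinary halfplanes.

**Theorem 1.** We have
$$m_{\rm pl}(k)\le \tfrac52k+O(k^{15/16}),\qquad m_{\rm sph}(k)\le \tfrac{11}4k+O(k^{15/16}).$$

A hitting set is *$c$-shallow* if it meets every edge in at most $c$ vertices. A hypergraph is *containment-free* if no edge contains another. Keszegh and Pálvölgyi found $4$-shallow hitting sets in containment-free pseudohemisphere hypergraphs. They conjectured that $2$-shallow ones always exist, which would give $m_{\rm sph}(k)=2k-1$.

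**Theorem 2.** Every containment-free pseudohemisphere hypergraph with nonempty edges has a $3$-shallow hitting set. Hence $m_{\rm sph}(k)\le 3k-2$ for every $k$. The shallowness constant $3$ is optimal, even for dual hypergraphs of ordinary halfplanes.

The proof of Theorem 1 needs a discrepancy bound that does not depend on the number $n$ of vertices. For comparison, Har-Peled and Sharir [HS] obtained $O(|H|^{1/4}\log n)$ for halfplanes.

**Theorem 3.** Let $m\ge2$. If all edges of a pseudohalfplane hypergraph have size at most $m$, then there is $\chi:V\to\{-1,1\}$ with $\left|\sum_{v\in H}\chi(v)\right|=O(m^{2/3}\log m)$ for every edge $H$.

We do not determine $m_{\rm pl}(k)$ or $m_{\rm sph}(k)$. Both may still equal $2k-1$.

**Method.** Earlier proofs remove one shallow hitting set at a time. We remove many hitting sets at once, so that the smallest edges lose only about $5/2$ or $11/4$ vertices per hitting set. Section 5 supplies such removals on average, for any probability distribution on the edges. Section 6 uses the minimax theorem and Theorem 3 to handle all edges simultaneously.

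## 2. Preliminaries

For a function $w$ on the vertices, write $w(S)=\sum_{v\in S}w_v$. All the classes above are closed under deleting edges and restricting to vertex subsets.

### The geometric model

By [KP, §4 and Appendix A], a pseudohemisphere hypergraph has the following representation. Its vertices are open pseudohemispheres of $S^2$. Their boundaries are centrally symmetric simple closed curves, any two crossing exactly twice and no three concurrent. Each edge is the set of pseudohemispheres containing some point. Conversely, every such system is a pseudohemisphere hypergraph. Antipodal points give complementary sets. In statements about covering or avoiding, we ignore points on the boundary curves.

The side opposite to a pseudohemisphere $D$ is a plane, which we call *the plane outside $D$*. Its circle at infinity is $\partial D$, and the other pseudohemispheres are pseudohalfplanes in it. A *covering triple* is a set of three pseudohalfplanes that cover this plane. For a dual pseudohalfplane hypergraph, all points defining edges lie outside one additional pseudohemisphere $D\notin V$.

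We use three standard facts (see [BLSWZ]).

- **Counting.** There are $O(n^2)$ traces of edges on any $n$ vertices, since $n$ curves form $O(n^2)$ cells.
- **Helly's theorem.** If every at most three members of a family of pseudohalfplanes have a common point, then all do. Applied to the opposite sides, this says that a family covering the plane contains a covering triple.
- **Stretching** [GP]. An arrangement of at most eight pseudolines is isomorphic to a line arrangement. We use this for at most five, including the line at infinity.

Call $W\subseteq V$ *acyclic* if some point of the sphere lies in no member of $W$. We treat two cases in parallel.

- In the **planar case** (dual pseudohalfplane hypergraphs), put $g=5/2$. A *block* is a covering triple.
- In the **spherical case** (pseudohemisphere hypergraphs), put $g=11/4$. A *block* is a set of four pseudohemispheres covering the sphere.

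No point lies in all four members of a spherical block, because its antipode is covered. So in both cases **every block is a $3$-shallow hitting set**.

### Results used from [KP]

**(K1)** A pseudohalfplane hypergraph with all edges of size at least $2\ell-1$ has $\ell$ disjoint hitting sets. A containment-free one with nonempty edges has a $2$-shallow hitting set.

**(K2)** The restriction of a pseudohemisphere hypergraph to an acyclic set is a pseudohalfplane hypergraph.

**(K3)** For every nonempty edge $H$ of a pseudohalfplane hypergraph, there is $v\in H$ such that adding the edge $H\setminus\{v\}$ gives a pseudohalfplane hypergraph.

**(K4)** The vertices and the edges $H_1,H_2,\dots$ of an ABA-free hypergraph can be ordered so that
$$u<v,\quad i\le j,\quad v\in H_i,\quad u\in H_j\quad\Longrightarrow\quad u\in H_i\ \text{ or }\ v\in H_j .$$

**(K5)** If the containment-free members of a hereditary class have $c$-shallow hitting sets, then edge size $c(k-1)+1$ suffices for a polychromatic $k$-coloring in that class.

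## 3. Shallow hitting sets: proof of Theorem 2

If there is a spherical block, it is a $3$-shallow hitting set. Otherwise fix $D\in V$. There is no covering triple in the plane outside $D$, so $V$ is acyclic by Helly's theorem. Now (K2) and (K1) give a $2$-shallow hitting set. The bound $3k-2$ follows from (K5).

For optimality, work in the plane $x_0+x_1+x_2=1$, with indices modulo $3$. Define points $p_i$ and $q_i$ by
$$p_i:\ (x_i,x_{i+1},x_{i+2})=(4,-1,-2),\qquad q_i:\ (x_i,x_{i+1},x_{i+2})=(5,-3,-1).$$
Let $a_i=\{x_i>0\}$. Obtain $b_i^+$ and $b_i^-$ by rotating the halfplane $\{x_{i+2}<-2\}$ slightly about $p_i$, in opposite directions.

Near $p_i$ there are points in $b_i^+\setminus b_i^-$ and in $b_i^-\setminus b_i^+$. These points, the points $q_{i+1}$, and $(\frac13,\frac13,\frac13)$ give the ten edges
$$\{a_i,b_i^+\},\quad \{a_i,b_i^-\},\quad \{a_{i+1},b_i^+,b_i^-\}\quad(i=0,1,2),\qquad \{a_0,a_1,a_2\}.$$
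None contains another. Suppose $R$ is a $2$-shallow hitting set. If $a_i\notin R$, then $b_i^+,b_i^-\in R$, and hence $a_{i+1}\notin R$. So $R$ contains all or none of $a_0,a_1,a_2$. The last edge rules out both possibilities. ∎

## 4. Discrepancy and sampling

### Proof of Theorem 3

First let the hypergraph be ABA-free, without isolated vertices. Order it as in (K4), with vertices $1,\dots,n$. Let $f(v)$ and $l(v)$ be the first and last indices of edges containing $v$. Fix $0<\delta<1/(3n)$ and put
$$I_v=\left[f(v)-\tfrac13+\delta v,\ l(v)+\delta v\right].$$
These intervals have distinct endpoints, and $v\in H_j$ implies $j\in I_v$. They have two further properties.

**(i) Every real number lies in at most $4m$ intervals.** By rounding to a nearest integer, it suffices to consider an integer $j$. If $u<v$ and $j\in I_u\cap I_v$, then $f(v)\le l(u)$. By (K4), $u\in H_{f(v)}$ or $v\in H_{l(u)}$. So the number $r$ of intervals containing $j$ satisfies $\binom r2\le2(m-1)r$, which gives $r\le 4m$.

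**(ii) If $I_u\subsetneq I_v$ and $u\in H_j$, then $v\in H_j$.** If $u<v$, then $f(v)<f(u)\le j$, and we apply (K4) to $H_{f(v)}$ and $H_j$. If $u>v$, then $j\le l(u)<l(v)$, and we apply it to $H_j$ and $H_{l(v)}$.

Let $h(v)\le4m$ be the number of intervals containing $I_v$, including $I_v$ itself. Put $\Delta=\lceil m^{2/3}\rceil$. Partition the vertices into $O(m/\Delta)$ *layers* according to the value of $\lceil h(v)/\Delta\rceil$. Call $v$ *long* if $I_v$ contains two disjoint intervals from the layer of $v$, and *short* otherwise.

*Long vertices.* Two intervals *cross* if they intersect and neither contains the other. We claim that at most $2\Delta$ long intervals, from all layers together, can cross pairwise.

Suppose $v_1,\dots,v_{2\Delta+1}$ are long and pairwise crossing, listed by left endpoint. Their right endpoints come in the same order, and their intervals share a point $x$. For $v=v_{\Delta+1}$, there is $u$ in the layer of $v$ with $I_u\subset I_v$ and $x\notin I_u$. If $I_u$ is to the right of $x$, it lies in the last $\Delta$ intervals of the list. Otherwise it lies in the first $\Delta$. None of those intervals contains $I_v$, so $h(u)\ge h(v)+\Delta$. This is impossible within one layer, and the claim follows.

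The crossing graph of intervals is a circle graph. By a theorem of Davies [D], circle graphs of clique number at most $\omega\ge 2$ have chromatic number $O(\omega\log\omega)$. So the long intervals split into $O(\Delta\log\Delta)$ laminar families.

Each family is a forest under inclusion. Give its members signs according to the parity of their depth. By (ii), the members belonging to $H_j$ form a path starting at a root, so their signs sum to $0$ or $\pm1$. The long vertices therefore contribute $O(\Delta\log\Delta)$ to any edge.

*Short vertices.* If $v$ is short, the intervals of its layer that lie inside $I_v$ intersect pairwise, so they share a point. Every other interval meeting $I_v$ contains an endpoint of $I_v$. By (i), $I_v$ meets at most $12m$ intervals of its layer.

Consider the distinct nonempty traces $T$ of edges on the short vertices of one layer. The traces containing a given vertex all lie in a set of at most $12m$ vertices, so there are $O(m^2)$ of them. Thus each trace meets $O(m^3)$ others. With independent random signs,
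$$\Pr\left[|\chi(T)|>C\sqrt{|T|\log m}\right]\le 2m^{-C^2/2}.$$
For a large constant $C$, the Lovász local lemma gives signs avoiding all these events. Summing over the layers by Cauchy–Schwarz, the short vertices contribute $O\big(\sqrt{(m/\Delta)\,m\log m}\big)$ to any edge. This proves the theorem for ABA-free hypergraphs.

Now let $\mathcal H\subseteq\mathcal F\cup\overline{\mathcal F}$. Suppose $v$ belongs to an edge $A\in\mathcal H\cap\mathcal F$ and to an edge $B\in\mathcal H\cap\overline{\mathcal F}$. By ABA-freeness of $A$ and $V\setminus B$, the vertices outside $A\cup B$ cannot occur on both sides of $v$. So $v$ is among the first $2m$ or the last $2m$ vertices.

There are $O(m^2)$ traces on these at most $4m$ vertices, so random signs give discrepancy $O(\sqrt{m\log m})$ on them. Split the other vertices according to whether they belong to an edge of $\mathcal H\cap\mathcal F$. The restriction of $\mathcal H$ to either part is ABA-free, and the first case applies. ∎

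### Sampling

**Lemma 4.** Let $\mathcal H$ be a pseudohemisphere hypergraph and let $m\ge2$ be an integer. There are $\eta=O(m^{2/3}\log m)$ and subsets $H^*\subseteq H$, for $H\in\mathcal H$, with the following properties.

1. $H^*=H$ if $|H|\le2m$, and $|H^*|\ge2m$ otherwise.
2. For every $U\subseteq V$ and $\alpha\in[0,1]$, there is $S\subseteq U$ with $\big||S\cap H^*|-\alpha|U\cap H^*|\big|\le\eta$ for all $H$.
3. For every power of two $N$, there is a partition $V=V_1\cup\dots\cup V_N$ with $\big||V_i\cap H^*|-|H^*|/N\big|\le\eta$ for all $i$ and $H$.

*Proof.* With $X$ as in the definition, the restrictions of $\mathcal H$ to $X$ and to $V\setminus X$ are pseudohalfplane hypergraphs. Using (K3), shrink each of $H\cap X$ and $H\setminus X$ to size $2m$ if it is larger. Let $H^*$ be the union of the two resulting sets. This gives (1).

By Theorem 3, every restriction of the family $\{H^*\}$ has discrepancy at most $\eta/2$, for a suitable $\eta=O(m^{2/3}\log m)$. The rounding theorem of Lovász, Spencer and Vesztergombi [LSV] says that any vector in $[0,1]^U$ can then be rounded to a $0$–$1$ vector with error at most $\eta/2$ on every set of the family. This gives (2), even with error $\eta/2$. Repeated halving gives (3), with error at most $\frac\eta2(1+\frac12+\frac14+\cdots)$. ∎

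## 5. A cheap block or a good acyclic set

This section proves the geometric statement behind Theorem 1.

**Proposition 5.** In the planar or the spherical case, let $H$ be a random edge with any distribution. Put $\mu_v=\Pr[v\in H]$ and $M=\mu(V)$. Suppose every block $B$ has $\mu(B)>g$. Then there is $Z\subseteq V$ such that $V\setminus Z$ is acyclic,
$$|Z|\le\tfrac45M,\qquad\text{and}\qquad 2\mu(V\setminus Z)\le g\,(M-|Z|).$$

### Three planar lemmas

Fix a family of pseudohalfplanes in the plane outside $D$. Let $E$ be the set of those that belong to some covering triple.

**Lemma 6.** Let $p$ be a random point of the plane, and put $\nu_v=\Pr[p\notin v]$. If $\nu(T)<\frac12$ for every covering triple $T$, then the members of $E$ have a common point in the plane.

*Proof.* Otherwise, by Helly's theorem, some $a,b,c\in E$ have no common point. Then $\nu_a+\nu_b+\nu_c\ge1$. Each term is less than $\frac12$, so any two of them sum to more than $\frac12$. Hence no covering triple contains two of $a,b,c$.

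Assume $\nu_a$ is the largest of the three. Take $x\ne a$ from a covering triple containing $a$. Then $x\notin\{b,c\}$. For any two distinct $u,w\in\{a,b,c\}$,
$$\nu_u+\nu_w+\nu_x\le\nu_a+(\nu_a+\nu_x)<1,$$
so $u,w,x$ have a common point.

Stretch $a,b,c,x$ to ordinary halfplanes. The opposite sides of $a,b,c$ intersect in a triangle $K$. Take barycentric coordinates $\lambda_a,\lambda_b,\lambda_c$ for $K$, so that $u=\{\lambda_u<0\}$ for $u\in\{a,b,c\}$. Write $x=\{\sum_u\gamma_u\lambda_u>0\}$, and let $\gamma_w$ be the smallest coefficient. At a point common to $x$ and the two halfplanes other than $w$,
$$0<\gamma_w+\sum_{u\ne w}(\gamma_u-\gamma_w)\lambda_u\le\gamma_w .$$
So all coefficients are positive, and $K\subseteq x$. Thus $a,b,c,x$ cover the plane, and by Helly's theorem three of them do. That triple contains two of $a,b,c$, a contradiction. ∎

The next proof uses equally spaced triples, as in Birch's partition theorem [B].

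**Lemma 7.** Suppose the members of $E$ have a common point in the plane. Let $y_v,c_v\ge0$, and suppose $c(T)\ge\kappa>0$ for every covering triple $T$. Then some $Z\subseteq E$ meets every covering triple and satisfies
$$\tfrac23\,\kappa\, y(Z)\le\sum_{v\in E}y_vc_v .$$

*Proof.* Each member of $E$ meets the circle at infinity in a half-circle. For a direction $\theta$ that is not an endpoint of any of these, let $Z_\theta$ be the set of members of $E$ containing $\theta$. Each $Z_\theta$ meets every covering triple. Let $Z$ be one of minimum weight $d=y(Z)$. We may assume $d>0$.

Among all $0\le y'\le y$ with $y'(Z_\theta)\ge d$ for every $\theta$, choose one minimizing $w=y'(E)$. Opposite directions give complementary sets, so $w\ge2d$.

By minimality, the sets $Z_\theta$ with $y'(Z_\theta)=d$ cover the support of $y'$. Among any four directions, some three $\theta_1,\theta_2,\theta_3$ lie in this order on an arc of at most half the circle. For these, $Z_{\theta_2}\subseteq Z_{\theta_1}\cup Z_{\theta_3}$. So a minimal subcover has at most three sets, and $w\le3d$.

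Order $E$ cyclically by the midpoints of its half-circles. Each $Z_\theta$ is an interval in this order. On a new circle of length $w$, lay out consecutive arcs of lengths $y'_v$ in the same order. Choose three equally spaced points with a uniformly random rotation, and select the members whose arcs contain them.

Since $y'(Z_\theta)\ge d\ge w/3$, the selection almost surely meets every $Z_\theta$. So it covers the circle at infinity. In particular it has three distinct members, because two half-circles with different endpoints do not cover.

These three members form a covering triple. Indeed, after stretching, their inner normals positively span the plane. Hence some positive combination of their defining affine functions is constant. The constant is positive because they have a common point, so they cover the plane.

Taking the expectation of the $c$-weight of the selection gives $\kappa\le\frac3w\sum_{v\in E} y'_vc_v$. Now use $w\ge2d$ and $y'\le y$. ∎

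**Lemma 8.** Let $S\subseteq S'$ be sets of pseudohalfplanes. Suppose no covering triple contained in $S'$ has a member in $S$. Then there are two points of the plane, possibly equal, that lie in no member of $S$ and such that no member of $S'$ contains both.

*Proof.* By Helly's theorem, the region outside all members of $S\cup\{D\}$ is a nonempty cell. Its closure $K$ on the sphere is a disc. For $v\in S'\setminus S$, let $\bar v$ be the open side opposite to $v$, and put $A_v=\bar v\cap\partial K$.

For any $u,v\in S'\setminus S$, Helly's theorem shows that $\bar u\cap\bar v$ meets the interior of $K$. The set $\bar u\cap\bar v$ is connected and also meets $D$, so it meets $\partial K$. Thus the sets $A_v$ are nonempty and intersect pairwise. A pseudoline crosses a cell at most once, so each $A_v$ is an open arc or all of $\partial K$.

If every $A_v$ equals $\partial K$, take any point of $K$ near the boundary. Otherwise take an inclusion-minimal arc $A_w$. Every other $A_v$ meets $A_w$ and shares no endpoint with it, so by minimality it contains an endpoint of $A_w$. Move both endpoints of $A_w$ slightly into $\bar w\cap\operatorname{int}K$. These are the required points. ∎

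### Proof of Proposition 5

Assume $V\neq\emptyset$, and put
$$y_v=\max\left\{g-2\mu_v,\ \tfrac54(g-2)\right\},\qquad c_v=\mu_v/y_v .$$
Then $\sum_v y_vc_v=M$, and $c_v$ is an increasing function of $\mu_v$. It suffices to find $Z$ with $V\setminus Z$ acyclic and
$$y(Z)\le(g-2)M. \tag{1}$$
Indeed, (1) gives both $|Z|\le\frac45M$ and $g|Z|-2\mu(Z)\le(g-2)M$. The latter rearranges to the second required inequality.

Let $p$ be a random point defining the random edge $H$.

**The planar case.** We have $c_v\ge\frac{18}5\mu_v-2$. This holds because, for $0\le u\le1$,
$$u-\left(\tfrac{18}5u-2\right)\left(\tfrac52-2u\right)=\tfrac15(6u-5)^2\ge0,\qquad \tfrac85u\ge\tfrac{18}5u-2 .$$
Every covering triple has $\mu(T)>\frac52$, so $c(T)\ge3$ and $\nu(T)<\frac12$. Lemmas 6 and 7 give a set $Z$ that meets all covering triples and has $2y(Z)\le M$. By Helly's theorem $V\setminus Z$ is acyclic. This proves (1).

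**The spherical case.** Choose $D\in V$ with $a=\mu_D$ minimum, and work in the plane outside $D$. For every covering triple $T$, the set $T\cup\{D\}$ is a block.

*Case 1: $a\le\frac12$.* Let $B=T\cup\{D\}$ be such a block. The random variable $|B\setminus H|-1$ is nonnegative and has mean $3-\mu(B)<\frac14$. On the event $D\notin H$, which has probability at least $\frac12$, it equals $|T\setminus H|$. Therefore
$$\mathbb E\big[\,|T\setminus H|\ \big|\ D\notin H\big]<\tfrac12 .$$
By Lemma 6, applied to the conditional distribution, the members of $E$ have a common point. Its antipode shows that $E$ is acyclic. So $Z_1=V\setminus E$ has an acyclic complement.

We have $c_v\ge\frac{16}{11}\mu_v-\frac12$. This holds because, for $0\le u\le1$,
$$u-\left(\tfrac{16}{11}u-\tfrac12\right)\left(\tfrac{11}4-2u\right)=\tfrac1{88}(16u-11)^2\ge0,\qquad \tfrac{16}{15}u\ge\tfrac{16}{11}u-\tfrac12 .$$
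So $c(B)\ge2$ for every block. Apply Lemma 7 with $\kappa=2-c_D>0$ to obtain a set $Z_2$. Its complement is acyclic by Helly's theorem.

Let $d=\min\{y(Z_1),y(Z_2)\}$. Since $c_v\ge c_D$ for all $v$,
$$M=\sum_{v\in Z_1}y_vc_v+\sum_{v\in E}y_vc_v\ \ge\ c_Dd+\tfrac23(2-c_D)d\ \ge\ \tfrac43d .$$
Thus $Z_1$ or $Z_2$ satisfies (1).

*Case 2: $a>\frac12$.* Put
$$\rho(u)=\frac{3u}{11-8u},\qquad t=\min\left\{1,\frac{\rho(a)}{1-a}\right\}\ge\frac37 .$$
We will construct a random point $z$ such that, for every $v$,
$$\Pr[z\in v]\le\min\{\rho(\mu_v),\ 1-t\mu_v\}. \tag{2}$$

This suffices. If $\mu_v\le\frac{29}{32}$, then $\rho(\mu_v)=\frac34c_v$. Otherwise $1-\frac37\mu_v\le\frac45\mu_v=\frac34c_v$. So $Z=\{v:z\in v\}$ has $\mathbb E\,y(Z)\le\frac34M$. Its complement is always acyclic, so some outcome satisfies (1).

If $t=1$, take $z=-p$. Then $\Pr[z\in v]=1-\mu_v\le1-a\le\rho(a)\le\rho(\mu_v)$, and (2) holds.

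Now let $t<1$. This forces $a<\frac23$, so $b:=(\frac{11}4-a)/3>a$. Put
$$F(u)=\rho(u)-t(1-u).$$
The function $F$ is continuous and strictly increasing on $[0,1]$, and $F(a)=0$. For $s\in[a,b]$, define $s'\ge s$ by $a+s+2s'=\frac{11}4$. We claim that
$$F(s)+F(s')\ge1-t. \tag{3}$$

To prove this we use three inequalities, valid for $0\le u\le 1$:
$$\rho(u)\ge0.8u-0.195,\qquad \rho(u)\ge2u-1.095,\qquad 0.8u-0.195\ge(3.2u-1.22)(1-u).$$
All decimals are exact. After clearing denominators, these assert the nonnegativity of
$$6.4u^2-7.36u+2.145,\qquad16u^2-27.76u+12.045,\qquad3.2u^2-3.62u+1.025 .$$
Their discriminants are $-0.7424$, $-0.2624$ and $-0.0156$, so all three inequalities hold.

The first and third give $t\ge3.2a-1.22=0.4+3.2(a-\frac12)-0.02$. Put $\sigma=s+s'-1$. Since $a\le s\le b\le\frac34$, we have $\frac38\le\sigma\le\frac12$. Hence
$$t\sigma\ge0.4\sigma+1.2\left(a-\tfrac12\right)-0.01 .$$
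Using the first inequality at $s$ and the second at $s'$, we get
$$F(s)+F(s')+t=\rho(s)+\rho(s')+t\sigma\ \ge\ 1.2(a+s+2s')-2.3=1 .$$
This proves (3).

For $s\in[a,b]$, apply Lemma 8 to
$$S=\{v\ne D:\mu_v\le s\},\qquad S'=\{v\ne D:\mu_v\le s'\}.$$
Its hypothesis holds, because a forbidden triple together with $D$ would be a block of $\mu$-weight at most $a+s+2s'=\frac{11}4$. Let $z_s$ be a uniformly random one of the two resulting points. For every $v$, including $D$,
$$\Pr[z_s\in v]\le\tfrac12\big(\mathbf 1[\mu_v>s]+\mathbf 1[\mu_v>s']\big).$$

Define $z$ as follows. With probability $t$, take $z=-p$. Otherwise choose $\xi$ uniformly from $[0,\frac{1-t}2]$ and take $z=z_s$ with $s=F^{-1}(\xi)$. This $s$ lies in $[a,b]$, since (3) at $s=s'=b$ gives $F(b)\ge\frac{1-t}2$.

If $\mu_v>s$, then $\xi<F(\mu_v)$. If $\mu_v>s'$, then $1-t-\xi<F(\mu_v)$ by (3). As $F(\mu_v)\ge0$, it follows that
$$\Pr[z\in v]\le t(1-\mu_v)+\int_0^{1-t}\mathbf 1[\zeta<F(\mu_v)]\,d\zeta\ \le\ t(1-\mu_v)+F(\mu_v)=\rho(\mu_v).$$
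Also $\Pr[z\in v]\le t(1-\mu_v)+1-t=1-t\mu_v$. This proves (2), and with it the proposition. ∎

## 6. Proof of Theorem 1

**Lemma 9.** There are absolute constants $C$ and $m_0$ such that the following holds in both cases. Let the minimum edge size be $m\ge m_0$, and put $\varepsilon=m^{-1/16}$. Then, for some $L\ge1$, there are $L$ disjoint hitting sets whose removal leaves at least $m-(g+C\varepsilon)L$ vertices in every edge.

*Proof.* All implied constants are absolute, and $m$ is large. Let $N$ be the power of two in $[\varepsilon^{-3},2\varepsilon^{-3})$, and put
$$q=m/N,\qquad \ell=\lfloor\varepsilon q\rfloor,\qquad L=N\ell .$$
Take $\eta$, the sets $H^*$ and the partition $V_1,\dots,V_N$ from Lemma 4. Since $\varepsilon\ell=\Theta(m^{11/16})$ and $\frac{11}{16}>\frac23$, we have $\eta=o(\varepsilon\ell)$.

Call an edge *critical* if $|H|\le(1+20\varepsilon)m$. A critical edge has $H^*=H$ and $|H\cap V_i|=q+O(\varepsilon q)$.

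**Step 1: moves.** A *move in $V_i$* consists of a set $S\subseteq V_i$ containing $\ell$ disjoint hitting sets, together with a charge function $\varphi$ on the critical edges. We allow two types.

(a) $S$ is a union of $\ell$ disjoint blocks, and $\varphi(H)=|S\cap H|/\ell\le3$.

(b) Let $Z\subseteq V_i$ be such that $|Z|\le\frac56q$ and $V_i\setminus Z$ is acyclic. Put
$$\alpha=\frac{2\ell+2\eta}{q-|Z|}\le13\varepsilon,\qquad \varphi(H)=\frac{2(q-|H\cap Z|)}{q-|Z|}\le12 .$$
Let $S\subseteq V_i\setminus Z$ be given by Lemma 4(2) with this $\alpha$. Every edge satisfies
$$|S\cap H|\ge\alpha(q-\eta-|Z|)-\eta\ge2\ell .$$
Since $S$ is acyclic, (K2) and (K1) show that it contains $\ell$ disjoint hitting sets.

For type (b), Lemma 4 also gives
$$|S\cap H^*|\le\alpha\big(|H^*|/N+\eta-|H^*\cap Z|\big)+\eta .$$
Consequently, moves of both types satisfy
$$|S\cap H^*|\le14\varepsilon|H^*|/N\quad\text{for every edge }H, \tag{4}$$
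$$|S\cap H|\le(\varphi(H)+O(\varepsilon))\,\ell\quad\text{for every critical edge }H. \tag{5}$$
Moreover, $0\le\varphi\le12$, and $\varphi(H)$ depends only on the trace of $H$ on a set of at most $q$ vertices. That set is $S$ for type (a) and $Z$ for type (b).

**Step 2: a good move against any distribution.** Fix $i$ and a probability distribution on the critical edges, with marginals $\mu_v$. We show that some move in $V_i$ has $\mathbb E\,\varphi(H)\le g+O(\varepsilon)$.

Take a maximal family of disjoint blocks $B\subseteq V_i$ with $\mu(B)\le g$. If it has at least $\ell$ members, a move of type (a) works.

Otherwise its union $Y$ has fewer than $4\ell$ vertices. Proposition 5 then applies to the restriction to $V_i\setminus Y$, with
$$M=\mu(V_i\setminus Y)=q+O(\varepsilon q).$$
Let $Z_0$ be the set it provides, and put $Z=Z_0\cup Y$. Then $V_i\setminus Z$ is acyclic, and $|Z|\le\frac45M+4\ell\le\frac56q$. Furthermore,
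$$2(q-\mu(Z))=2\mu(V_i\setminus Z)+O(\varepsilon q)\le g(M-|Z_0|)+O(\varepsilon q)=g(q-|Z|)+O(\varepsilon q).$$
Dividing by $q-|Z|\ge q/6$ shows that the move of type (b) for this $Z$ works.

**Step 3: all critical edges at once.** There are finitely many moves and edges. By Step 2 and the minimax theorem, each $V_i$ has a random move $(S_i,\varphi_i)$ such that
$$\mathbb E\,\varphi_i(H)\le g+O(\varepsilon)\quad\text{for every critical }H.$$
Choose these $N$ moves independently. Let $\varphi_i'$ be independent copies of the $\varphi_i$, and let $\tau_i$ be independent uniform signs. The standard symmetrization inequality gives
$$\mathbb E\max_H\sum_{i=1}^N\big(\varphi_i(H)-\mathbb E\varphi_i(H)\big)\ \le\ \mathbb E\max_H\sum_{i=1}^N\tau_i\big(\varphi_i(H)-\varphi_i'(H)\big),$$
where the maxima are over critical edges.

Condition on all $2N$ moves. The vector $(\varphi_i(H)-\varphi_i'(H))_{i\le N}$ depends only on the trace of $H$ on at most $2Nq=2m$ vertices. So it takes $O(m^2)$ values, all in $[-12,12]^N$. By Hoeffding's inequality and a union bound, the right-hand side is $O(\sqrt{N\log m})=o(\varepsilon N)$.

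We can therefore fix moves with $\sum_i\varphi_i(H)\le(g+O(\varepsilon))N$ for every critical $H$. The sets $S_i$ are disjoint and together contain $L$ disjoint hitting sets.

By (5), each critical edge loses at most $(g+O(\varepsilon))L$ vertices. Every other edge has $|H^*|\ge(1+20\varepsilon)m$. By (4), it keeps at least $(1-14\varepsilon)(1+20\varepsilon)m\ge m$ vertices. ∎

To finish, we prove by induction on $m$ that a hypergraph with minimum edge size $m$ has at least
$$\frac mg-C'm^{15/16}$$
disjoint hitting sets. Choose $C'\ge2C$ large enough that this is trivial for $m<m_0$.

For $m\ge m_0$, remove the $L$ hitting sets of Lemma 9. The remaining hypergraph is in the same class, and its minimum edge size $m'$ satisfies
$$m-(g+C\varepsilon)L\le m'\le m-L .$$
By concavity, $(m')^{15/16}\le m^{15/16}-\frac{15}{16}\varepsilon L$. By induction, the total number of disjoint hitting sets is at least
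$$L+\frac{m'}g-C'(m')^{15/16}\ \ge\ \frac mg-C'm^{15/16}+\left(\tfrac{15}{16}C'-C\right)\varepsilon L\ \ge\ \frac mg-C'm^{15/16}.$$
Hence minimum edge size $gk+O(k^{15/16})$ guarantees $k$ disjoint hitting sets, and so a polychromatic $k$-coloring. Taking $g=5/2$ in the planar case and $g=11/4$ in the spherical case proves Theorem 1. ∎
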